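\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\def\Z{\mathbb Z}
\def\Co{\mathbb C}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\U{\mathcal U}
\def\C{\mathcal C}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Prob{\operatorname{Prob}}

\title[Linear Mahler measures with unequal coefficients]{Linear Mahler Measures with Unequal Coefficients and Iterated Integrals of Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shinder and Vlasenko expressed the Mahler measure of $1+x_1+x_2+x_3+x_4$ through iterated integrals of meromorphic modular forms. We prove a formula of this kind for $1+x_1+x_2+ax_3+bx_4$ with arbitrary $a$ and $b$. When four of the five coefficients are equal we give a closed formula in terms of a double Eisenstein--Kronecker series. We also evaluate the Mahler measure of every linear form in three variables, by an elliptic analogue of the Cassaigne--Maillot formula.
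\end{abstract}

\maketitle

\section{Introduction}

Write $\langle\,\cdot\,\rangle$ for the average over the torus $|x_1|=\dots=|x_n|=1$. The logarithmic Mahler measure of a polynomial $P$ is $m(P)=\langle\log|P|\rangle$. For a linear form it depends only on the absolute values of the coefficients, and in one variable Jensen's formula gives
\begin{equation}\label{jensen}
m(b_0+b_1x)=\log\max(|b_0|,|b_1|).
\end{equation}
Smyth \cite{Sm} found that
\[
m(1+x_1+x_2)=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2),\qquad m(1+x_1+x_2+x_3)=\frac{7}{2\pi^2}\zeta(3).
\]
Shinder and Vlasenko \cite{SV} treated the next case. They wrote $m(1+x_1+\dots+x_4)$ in terms of two double L-values, which are iterated integrals of meromorphic modular forms of level 6. Rodriguez-Villegas had conjectured that
\begin{equation}\label{RV}
m(1+x_1+x_2+x_3+x_4)=6\Bigl(\frac{\sqrt{15}}{2\pi}\Bigr)^5L(f_{15},4)
\end{equation}
for a newform $f_{15}$ of weight 3. This formula and its five-variable companion have recently been proved by Brunault and Wang, as reported in \cite[\S1.1]{Zh}. In the same paper Zhou expresses $m(1+x_1+\dots+x_n)$ for every $n$ as a determinant of Bessel moments.

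In all these results the coefficients are equal. For arbitrary coefficients in two variables there is the formula of Cassaigne and Maillot \cite{Ma}: if $b_1,b_2,b_3$ are the sides of a triangle with opposite angles $\alpha_1,\alpha_2,\alpha_3$, then
\begin{equation}\label{CM}
m(b_1+b_2x_1+b_3x_2)=\sum_{j=1}^3\Bigl(\frac{\alpha_j}{\pi}\log b_j+\frac1{2\pi}\sum_{n\ge1}\frac{\sin 2n\alpha_j}{n^2}\Bigr).
\end{equation}
In three variables Lundqvist \cite{Lu} computed the second derivatives of the Mahler measure with respect to the coefficients as elliptic integrals. Series expansions valid in any number of variables are given in \cite{RTV,CJS}.

Our first aim is to extend the theorem of \cite{SV} from one polynomial to a two-parameter family. Put $q=e^{2\pi iz}$, $D=q\frac{d}{dq}$ and
\[
\varphi(t)=\Bigl\langle\frac1{1-t\,|1+x_1+x_2|^2}\Bigr\rangle=1+3t+15t^2+\dots,\qquad t\notin[\tfrac19,\infty).
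\]
On the cut we take boundary values from above. The function $\varphi$ solves a differential equation with singular points $0,\frac19,1,\infty$, and it has the parametrization $\varphi(t(z))=f(z)$ by the modular function and the form of weight 1 on $\Gamma_1(6)$
\[
t(z)=\frac{\eta(z)^4\eta(6z)^8}{\eta(2z)^8\eta(3z)^4},\qquad
f(z)=\frac{\eta(2z)^6\eta(3z)}{\eta(z)^3\eta(6z)^2}
\]
(see \cite[\S3]{SV}). Let $X=\wp+\frac{10}3$ be the elliptic function with $X'^2=4X(X-1)(X-9)$. It maps the rectangle $R$ spanned by its positive real and positive imaginary half-periods conformally onto the lower half-plane. Given $0<a\le b$, let $\zeta_\pm\in\partial R$ be the points with $X(\zeta_\pm)=(b\pm a)^2$, and put
\begin{equation}\label{zeta}
\zeta_0=\frac{\zeta_++\zeta_-}2,\qquad \zeta_1=\frac{\zeta_+-\zeta_-}2,\qquad u=\frac1{X(\zeta_0)}.
\end{equation}
With $Q(t)=(1-t)(1-9t)$, consider the modular functions
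\begin{equation}\label{AB}
A=\frac{t\,Q(u)}{(u-t)^2},\qquad B=\frac{u\,Q(t)}{(u-t)^2}
\end{equation}
and the modular forms of weight 3
\[
\begin{aligned}
g_0&=f\,\frac{Dt}t, & g_1&=\varphi(u)(u-t)f\,DA,\\
g_2&=\varphi(u)(u-t)f\,DB,\qquad & g_3&=uQ(u)\,\frac{\varphi(u)+(u-t)\varphi'(u)}{(u-t)^2}\,f\,Dt .
\end{aligned}
\]
The form $g_0$ is an Eisenstein series, and the other three have poles where $t(z)=u$. We use two paths in the $t$-plane. The first goes from $\frac19$ to $u$ through the upper half-plane. The second is $t=1/X(s\zeta_1)$, $0\le s\le1$. Lift them to the $z$-plane so that $f(z)=\varphi(t(z))$ along them. They then lead from the cusp $0$ to a point $\sigma$, and from the cusp $i\infty$ to a point $\tau$.

\begin{theorem}\label{T1}
For all $0<a\le b$ one has $A(\tau)=a^2$, $B(\tau)=b^2$ and
\begin{multline*}
m(1+x_1+x_2+ax_3+bx_4)=\log b-\re\int_0^\sigma g_0\log(b^2t)\,dz\\
+\re\int_{i\infty}^\tau\Bigl(g_1\log\frac{a^2}A+g_2\log\frac{b^2}B-g_3\log\frac{a^2}A\,\log\frac{b^2}B\Bigr)dz .
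\end{multline*}
Here $\log(b^2t)$ is the principal branch, and the other logarithms vanish at $\tau$.
\end{theorem}

Each logarithm is an integral of one of the weight 2 forms $Dt/t$, $DA/A$, $DB/B$. The right-hand side is therefore a combination of iterated integrals of length at most three of meromorphic modular forms of level 6. The numbers $t(\sigma)$ and $t(\tau)$ are algebraic functions of $a$ and $b$.

When four coefficients are equal, we obtain a formula of the same shape as \eqref{CM}. Let $c(m)$ be $0$ for even $m$, $-8$ for odd multiples of 3, and $1$ otherwise. Put
\[
\lambda(z)=-64\Bigl(\frac{\eta(2z)\eta(6z)}{\eta(z)\eta(3z)}\Bigr)^6,\qquad
E(z)=\sum_{m,d\ge1}c(m)d^3q^{md},
\]
\[
P(\tau)=96\re\int_\tau^{i\infty}z^2E(z)\,dz .
\]
Let $\C$ be the path that descends from $i\infty$ along $\re\tau=\frac12$ to $\frac12+\frac{i}{2\sqrt3}$, follows the circle $|\tau-\frac12|=\frac1{2\sqrt3}$ to $\frac14+\frac i{4\sqrt3}$, and then follows the circle $|6\tau-1|=1$ to $0$. Along $\C$ the function $\lambda$ increases from $0$ to $\infty$. For integers with $m_1+m_2+m_3=0$ let
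\[
W(m_1,m_2,m_3)=\begin{cases}
-16&\text{if 3 divides every }m_j,\\
-4&\text{if 3 divides only }m_1,\\
\phantom{-}2&\text{if 3 divides only }m_2\text{ or only }m_3,\\
-1&\text{if 3 divides no }m_j.
\end{cases}
\]
With $y=\im\tau$, $\xi=m\tau+n$, $\xi_j=m_j\tau+n_j$ and $\partial_j=\partial/\partial m_j$, define
\begin{multline}\label{K}
\K(\tau)=\sum_{\xi_1+\xi_2+\xi_3=0}(-1)^{m_2}W(m_1,m_2,m_3)\,(\partial_1-\partial_2)(\partial_1-\partial_3)\frac{(m_1n_2-m_2n_1)\,y^3}{|\xi_1\xi_2\xi_3|^2}\\
+4\sum_{\xi}c(m)\,\frac{y^2}{|\xi|^4}\im\frac{\tau^2}{\xi^2}.
\end{multline}
Both sums run over nonzero elements of $\Z\tau+\Z$ and converge absolutely.

\begin{theorem}\label{T2}
Let $r>0$, and let $\tau\in\C$ be the point with $\lambda(\tau)=r^2$. Then
\[
m(r+x_1+x_2+x_3+x_4)=P(\tau)\log r-\frac9{2\pi^5}\,\K(\tau).
\]
\end{theorem}

The case $r=1$ corresponds to $\tau=\frac12+\frac{\sqrt{-15}}6$. There the first term vanishes, so the L-value in \eqref{RV} is a CM value of a lattice sum that computes the whole family.

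Finally we let one of the five coefficients vanish and leave the other four arbitrary. Let $0<b_0\le b_1\le b_2\le b_3$. If $b_3\ge b_0+b_1+b_2$, the Mahler measure is $\log b_3$ by \eqref{jensen}, so we assume the opposite. Multiplying the form by a constant, we may also assume that $b_0=b_1b_2b_3$. Put
\[
\mu=\prod_{j=0}^3\frac{p-b_j}{b_j},\qquad p=\frac{b_0+b_1+b_2+b_3}2 .
\]
For $\mu\ne1$ define a modulus $0<k<1$, with quarter periods $K$ and $K'$, and the following data:
\[
\begin{array}{c|c|c|c|c}
 & k & h & \N & S(\alpha)\\ \hline
\mu>1 & (1+k)^2=4k\mu & \pi K'/(2K) & \Z & \sqrt k\,\operatorname{sn}(2K\alpha/\pi)\\
\mu<1 & k^2=\mu & \pi K'/K & \Z+\frac12 & \tan\bigl(\frac12\operatorname{am}(2K\alpha/\pi)\bigr)
\end{array}
\]
Reading terms with a zero index as limits, put
\begin{equation}\label{F}
\begin{aligned}
\Pi(\alpha)&=\frac1{2\pi}\sum_{n\in\N}\frac{\sin2n\alpha}{n\cosh^2nh},\\
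F(\alpha)&=\Pi(\alpha)\log S(\alpha)+\frac1{4\pi}\sum_{\substack{l,n\in\N\\ l+n\ne0}}\frac{\tanh lh}{l\cosh^2nh}\cdot\frac{\sin2(l+n)\alpha}{l+n}.
\end{aligned}
\end{equation}

\begin{theorem}\label{T3}
If $\mu\neq1$, there are $\alpha,\beta\in(0,\frac\pi2]$ with $b_1=S(\alpha)$, $b_2=S(\beta)$, $b_3=S(\alpha+\beta)$, and
\[
m(b_0+b_1x_1+b_2x_2+b_3x_3)=\log b_3+F(\alpha)+F(\beta)-F(\alpha+\beta).
\]
If $\mu=1$, the left-hand side equals
\[
\log b_3+\frac4{\pi^2}\sum_{n\ge1\ \mathrm{odd}}\frac{b_1^n+b_2^n-b_3^n}{n^3}.
\]
\end{theorem}

For $\mu>1$ the right-hand side is $F(\alpha)+F(\beta)+F(\pi-\alpha-\beta)$, and \eqref{CM} is the limiting case $h\to\infty$. The case $\mu=1$ is elementary and contains Smyth's value $7\zeta(3)/(2\pi^2)$. For example, the coefficients $1,1,1,2$ give $\mu=\frac{27}{32}$ and $\alpha=\beta=\frac\pi3$, so that
\[
m(1+x_1+x_2+2x_3)=\log2+3F(\tfrac\pi3)=\log 2+0.0636\dots
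\]

We do not obtain a closed formula for five unrelated coefficients. The K3 surfaces that occur there have Picard rank 16 in general, and their periods are Hermitian rather than elliptic modular forms \cite{DvG,Du}. Nor do we claim an evaluation by a single L-value, as in \eqref{RV}, for the other members of our families.

Several ingredients come from earlier work. The reduction by Jensen's formula to the distribution of a shorter sum, and the modular description of that distribution, are used in \cite{SV,BSWZ,SZ}. Theorem~\ref{T1} depends on a product formula of Wan and Zudilin \cite{WZ}; the corresponding factorization of K3 periods is used for Feynman integrals in \cite{Du,DM}. Single Eisenstein--Kronecker series for families of Mahler measures go back to \cite{RV,Be}. Double series of the type \eqref{K} were introduced by Goncharov \cite{Go}, and Lemma~\ref{three} is a termwise analogue of the three-term relations among products of Eisenstein series in \cite{BG}.

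\medskip

In Section~2 we realize the two-parameter Mahler measure as a boundary value of a holomorphic function, and we integrate its differential equations along an arbitrary path. In Section~3 we choose a path on which the integrand is modular, which proves Theorem~\ref{T1}. Sections~4 and~5 contain the proofs of Theorems~\ref{T2} and~\ref{T3}, and each can be read on its own.

\section{Circular means and differential equations}

Let $\rho=|1+x_1+x_2|$. For $\im w<0$ put
\[
U(w)=\frac12\log^2w+\bigl\langle\operatorname{Li}_2(\rho^2/w)\bigr\rangle,\qquad
G(w)=\Bigl\langle\frac1{w-\rho^2}\Bigr\rangle=\frac{\varphi(1/w)}w .
\]
Then $wU'=\log w+\langle\log(1-\rho^2/w)\rangle$, so $(wU')'=G$.

In this section $A$ and $B$ are independent variables. Let $\U\subset\Co^2$ be the open set where both numbers $w_\pm=A+B\pm2\sqrt{AB}$ lie in the lower half-plane. On $\U$ we have the holomorphic functions
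\[
V=\frac1\pi\int_0^\pi U\bigl(A+B+2\sqrt{AB}\cos\psi\bigr)d\psi,\quad
H=\frac1\pi\int_0^\pi G\bigl(A+B+2\sqrt{AB}\cos\psi\bigr)d\psi .
\]

\begin{proposition}\label{bv}
Let $0<a\le b$. As $(A,B)\to(a^2,b^2)$ in $\U$,
\[
\log b+\frac1{2\pi}\im V(A,B)\longrightarrow m(1+x_1+x_2+ax_3+bx_4).
\]
\end{proposition}

\begin{proof}
Multiply $x_3$ and $x_4$ by a common new variable and apply \eqref{jensen} to it. With $w=|ax_3+bx_4|^2=a^2+b^2+2ab\cos\psi$, the Mahler measure becomes
\[
\tfrac12\langle\log\max(w,\rho^2)\rangle=\log b+\tfrac12\langle\log^+(\rho^2/w)\rangle .
\]
The function $U$ extends continuously to $\{\im w\le0,\ w\ne0\}$ and is $O(1+\log^2|w|)$ there. Since $w_+-w_-$ stays away from zero, the integrands defining $V$ are uniformly integrable, and we may pass to the limit. It remains to use $\im\operatorname{Li}_2(x+i0)=\pi\log^+x$ for $x>0$.
\end{proof}

Write $\theta_A=A\,\partial/\partial A$ and $\theta_B=B\,\partial/\partial B$.

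\begin{proposition}\label{green}
Take a real-analytic path in $\U$ from $(0,B_0)$ to $(A_1,B_1)$ on which $AB\ne0$ after the initial point. Let $L_A=\log(A_1/A)$ and $L_B=\log(B_1/B)$ be the branches vanishing at the end of the path. Then
\begin{multline*}
V(A_1,B_1)=U(B_0)+B_0U'(B_0)\,L_B\big|_{B=B_0}\\
+\int\Bigl(L_AH\,dA+L_BH\,dB+L_AL_B\,(\theta_BH\,dA+\theta_AH\,dB)\Bigr).
\end{multline*}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{wave}
\theta_A^2V=AH,\qquad\theta_B^2V=BH .
\end{equation}
These equations hold for any function $U$ holomorphic in the lower half-plane, with $G=(wU')'$. For $U=w^n$ we have $V=\sum_j\binom nj^2A^jB^{n-j}$, and they follow from $j\binom nj=n\binom{n-1}{j-1}$. The general case follows by Runge's theorem.

Now put $\Phi=V+L_A\theta_AV+L_B\theta_BV+L_AL_B\theta_A\theta_BV$. Differentiation gives
\[
d\Phi=L_A\,(1+L_B\theta_B)\theta_A^2V\,\frac{dA}A+L_B\,(1+L_A\theta_A)\theta_B^2V\,\frac{dB}B,
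\]
which by \eqref{wave} is the integrand in the statement. At the end of the path $\Phi=V(A_1,B_1)$. At its beginning the terms containing $L_A$ are $O(|A\log A|)$, and $V(0,B)=U(B)$.
\end{proof}

\section{Modular parametrization of the two-parameter family}

We need the following theorem of Wan and Zudilin \cite{WZ}. Suppose that $a_{-1}=0$, $a_0=1$ and
\[
(n+1)^2a_{n+1}=(c_1n^2+c_1n+c_2)a_n-c_3n^2a_{n-1}.
\]
Then, with $\mathrm P_n$ the Legendre polynomials and $t,u$ small,
\begin{multline}\label{WZ}
\sum_{n\ge0}a_n\mathrm P_n\Bigl(\frac{(t+u)(1+c_3tu)-2c_1tu}{(u-t)(1-c_3tu)}\Bigr)\Bigl(\frac{u-t}{1-c_3tu}\Bigr)^n\\
=(1-c_3tu)\sum_{n\ge0}a_nt^n\sum_{n\ge0}a_nu^n .
\end{multline}
The Taylor coefficients $a_n$ of $\varphi$ satisfy this recursion with $(c_1,c_2,c_3)=(10,3,9)$; it is the equation $\mathcal L_2\varphi=0$ of \cite[\S2]{SV}.

\begin{lemma}\label{param}
Let $\zeta_\pm$ be interior points of $R$. Define $\zeta_0,\zeta_1,u$ by \eqref{zeta}, put $t=1/X(\zeta_1)$, and define $A,B$ by \eqref{AB}. Then $(A,B)\in\U$, with $\{w_+,w_-\}=\{X(\zeta_+),X(\zeta_-)\}$. Moreover
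\begin{equation}\label{roots}
A=\tfrac14\bigl(\sqrt{w_+}-\sqrt{w_-}\bigr)^2,\qquad B=\tfrac14\bigl(\sqrt{w_+}+\sqrt{w_-}\bigr)^2,
\end{equation}
with square roots in the fourth quadrant, and
\begin{equation}\label{product}
H(A,B)=(u-t)\varphi(t)\varphi(u).
\end{equation}
\end{lemma}

\begin{proof}
By convexity $\zeta_0$ is interior to $R$, so $\im u>0$. The real and imaginary parts of $\zeta_1$ are at most half the sides of $R$ in absolute value. Hence $X(\zeta_1)\notin[0,9]$, that is, $t\notin[\frac19,\infty]$. Also $t\ne u$, because $\zeta_0\pm\zeta_1$ are not periods. Thus $A$, $B$, $\varphi(t)$ and $\varphi(u)$ are holomorphic in $(\zeta_+,\zeta_-)$.

The addition theorem for $X$ gives
\[
\begin{aligned}
X(\zeta_+)+X(\zeta_-)&=2\,\frac{(t+u)(1+9tu)-20tu}{(u-t)^2}=2(A+B),\\
X(\zeta_+)X(\zeta_-)&=\Bigl(\frac{1-9tu}{u-t}\Bigr)^2=(B-A)^2 .
\end{aligned}
\]
This identifies $w_\pm$ and proves \eqref{roots} up to an interchange of $A$ and $B$. Since $A\neq B$ throughout and $A=0$ for $\zeta_+=\zeta_-$, there is no interchange.

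It suffices to prove \eqref{product} on the open set where $\zeta_0$ and $\zeta_1/\zeta_0$ are small. There we may insert $G(w)=\sum a_nw^{-n-1}$ into the definition of $H$. Laplace's integral for $\mathrm P_n$ gives
\[
H=\sum_{n\ge0}\frac{a_n}{(B-A)^{n+1}}\,\mathrm P_n\Bigl(\frac{B+A}{B-A}\Bigr),\qquad B-A=\frac{1-9tu}{u-t},
\]
and \eqref{WZ} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
First let $\zeta_+\ne\zeta_-$ be interior points of $R$. The points $\zeta_0\pm s\zeta_1$ with $0\le s\le1$ are interior as well. Lemma~\ref{param} therefore gives a path in $\U$, from $(0,1/u)$ to a point $(A_1,B_1)$, on which $u$ is constant and $t=1/X(s\zeta_1)$. We apply Proposition~\ref{green} to this path.

By \eqref{product}, $H\,dA=2\pi i\,g_1dz$ and $H\,dB=2\pi i\,g_2dz$. To find the third form, put $N=2-10t-10u+18tu$. From \eqref{AB},
\[
(u-t)^3\begin{pmatrix}A_t&A_u\\ B_t&B_u\end{pmatrix}
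=\begin{pmatrix}(u+t)Q(u)&-tN\\ uN&-(u+t)Q(t)\end{pmatrix}.
\]
Hence $(BA_t,\,AB_t)=-\frac{uQ(u)}{(u-t)^2}\,(B_u,\,A_u)$, and along our path
\[
\theta_BH\,dA+\theta_AH\,dB=-\frac{uQ(u)}{(u-t)^2}\,\frac{\partial H}{\partial u}\,dt=-2\pi i\,g_3\,dz .
\]
By \eqref{roots}, $B$ stays in the lower half-plane. The initial value of $L_B$ is thus $\log B_1+\log u$, with principal branches. We obtain
\begin{multline}\label{Vform}
V(A_1,B_1)=U(1/u)+\frac{\log B_1+\log u}{u}\,U'(1/u)\\
+2\pi i\int_{i\infty}^\tau(g_1L_A+g_2L_B-g_3L_AL_B)\,dz .
\end{multline}

Now let $\zeta_\pm$ tend to the boundary points where $X=(b\pm a)^2$. By \eqref{roots}, $(A_1,B_1)\to(a^2,b^2)$. The two limit points are distinct, so their midpoint is not a corner of $R$, and $u\notin\{0,\frac19,1,\infty\}$ in the limit. Neither of them is the corner $0$, so the segment between them avoids $0$, and $t\ne u$ on the limiting path. On that path we still have $t\notin[\frac19,\infty]$, and $t\ne0$ for $s>0$. The only singularity of the integrand is thus a logarithmic one at $s=0$, and the right-hand side of \eqref{Vform} passes to the limit.

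It remains to rewrite the first two terms. As a function of $u$ in the upper half-plane, $U(1/u)+u^{-1}\log(b^2u)\,U'(1/u)$ has derivative $-\log(b^2u)\varphi(u)/u$, because $(wU')'=G$. It has a real limit at $u=\frac19$. Its imaginary part is therefore
\[
-\im\int_{1/9}^u\log(b^2t)\,\varphi(t)\frac{dt}t=-2\pi\re\int_0^\sigma g_0\log(b^2t)\,dz .
\]
The theorem now follows from Proposition~\ref{bv}.
\end{proof}

\section{Double Eisenstein--Kronecker series}

The path $\C$ and the imaginary axis bound a hyperbolic quadrilateral with angles $0,\frac\pi2,\frac\pi2,0$. Together with its mirror image it forms a fundamental domain for the group $\Gamma_0(6)+3$, for which $\lambda=-64q+\dots$ is a Hauptmodul with real coefficients. Hence $\lambda$ maps the quadrilateral conformally onto the lower half-plane and maps $\C$ onto $(0,\infty)$. Put $\varrho=|x_1+x_2+x_3+x_4|$.

\begin{proof}[Proof of Theorem~\ref{T2}]
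Choose a point $\tau_1$ on the last arc of $\C$ with $\lambda(\tau_1)>\max(16,r^2)$. By \eqref{jensen} and Lemmas~\ref{law} and~\ref{dK} below,
\[
\begin{aligned}
m(r+x_1+\dots+x_4)&=\langle\log\max(r,\varrho)\rangle
=P(\tau)\log r+\frac12\int_\tau^{\tau_1}\log\lambda\;dP\\
&=P(\tau)\log r+\frac9{2\pi^5}\bigl(\K(\tau_1)-\K(\tau)\bigr).
\end{aligned}
\]
We claim that $\K(\tau_1)=0$. Since $|6\tau_1-1|=1$, we have $\tau_1=(6\tau_1-1)\bar\tau_1$. The substitution $(m,n)\mapsto(m+6n,-n)$ therefore sends $\xi$ to $(6\tau_1-1)\bar\xi$. It preserves $|\xi|$ and the class of $m$ modulo 6, and it commutes with $\partial/\partial m$. It changes the signs of $m_1n_2-m_2n_1$ and of $\im(\tau_1^2/\xi^2)$. So each of the two sums in \eqref{K} is equal to its own negative.
\end{proof}

\begin{lemma}\label{law}
For $\tau\in\C$ one has $P(\tau)=\Prob\bigl(\varrho^2<\lambda(\tau)\bigr)$.
\end{lemma}

\begin{proof}
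Let $f_2=(\eta(\tau)\eta(3\tau))^4/(\eta(2\tau)\eta(6\tau))^2$ and $E_4=\frac1{240}+\sum\sigma_3(n)q^n$. By \cite[\S3]{SV}, on the imaginary axis $\langle(1-\lambda\varrho^2/64)^{-1}\rangle=f_2$, and
\[
f_2\,\frac{D\lambda}\lambda=2E_4(\tau)-32E_4(2\tau)-18E_4(3\tau)+288E_4(6\tau).
\]
The substitution $\tau\mapsto-1/(6\tau)$ sends $\lambda$ to $64/\lambda$ and $f_2$ to $\frac34\tau^2\lambda f_2$. It turns these two identities into
\[
\Bigl\langle\frac1{\lambda-\varrho^2}\Bigr\rangle=\frac34\tau^2f_2,\qquad f_2\,D\lambda=-64E .
\]
The first of them extends analytically to the quadrilateral. By Stieltjes inversion, the distribution of $\varrho^2$ is given along $\C$ by
\[
\frac1\pi\im\Bigl(\frac34\tau^2f_2\,d\lambda\Bigr)=-96\re(\tau^2E\,d\tau)=dP .
\]
Finally, $P$ vanishes at $i\infty$.
\end{proof}

For $\xi=m\tau+n$ with real $m,n$ put
\[
e(\xi)=\frac y{|\xi|^2},\qquad\omega(\xi)=\re\frac{d\tau}{\xi^2}.
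\]
Differentials are taken with respect to $\tau$, so that $de(\xi)=\im(d\tau/\xi^2)$. We abbreviate $e_j=e(\xi_j)$ and $\omega_j=\omega(\xi_j)$, and we put $\Omega_{ij}=e_i\omega_j-e_j\omega_i$ and $\Delta=m_1n_2-m_2n_1$.

\begin{lemma}\label{three}
If $\xi_1+\xi_2+\xi_3=0$, then
\begin{equation}\label{3term}
\Omega_{12}+\Omega_{23}+\Omega_{31}=-2\,d(\Delta\,e_1e_2e_3).
\end{equation}
For a single $\xi$, with $\partial=\partial/\partial m$,
\begin{equation}\label{diag}
(\partial^2e)\,\omega-e\,\partial^2\omega=2\,d\Bigl(e^2\im\frac{\tau^2}{\xi^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{3term} are real, so it is enough to compare the coefficients of $d\tau$. On the left this coefficient is the cyclic sum
\[
\frac12\sum\frac{e_3-e_2}{\xi_1^2}=\frac y{2|\xi_1\xi_2\xi_3|^2}\sum\bigl(|\xi_2|^2-|\xi_3|^2\bigr)\frac{\bar\xi_1}{\xi_1}.
\]
We have $|\xi_2|^2-|\xi_3|^2=\xi_1(\bar\xi_3-\bar\xi_2)+2iy\Delta$ and $\sum\bar\xi_1(\bar\xi_3-\bar\xi_2)=0$. The coefficient is therefore $i\Delta\sum e_2e_3/\xi_1^2$, as on the right.

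For \eqref{diag} write $\tau/\xi=\kappa+ine$ with $\kappa$ real. Then $d\kappa=n\omega$, and
\[
\partial^2e=2e(3\kappa^2-n^2e^2),\qquad\partial^2\omega=6(\kappa^2-n^2e^2)\,\omega-12n\kappa e\,de .
\]
Both sides of \eqref{diag} are thus equal to $d(4n\kappa e^3)$.
\end{proof}

\begin{lemma}\label{dK}
The series \eqref{K} converge absolutely and locally uniformly. Along $\C$ one has $d\K=\frac{\pi^5}9\log\lambda\;dP$.
\end{lemma}

\begin{proof}
Let $\xi_{\min}$ and $\xi_{\max}$ be the shortest and the longest of the $\xi_j$. The two longer ones have comparable lengths, so $\Delta e_1e_2e_3=O(|\xi_{\min}|^{-1}|\xi_{\max}|^{-3})$. Each derivative improves this bound by a factor $|\xi_{\min}|^{-1}$. The terms of the double series are therefore $O(|\xi_{\min}\xi_{\max}|^{-3})$. Those of the single series are $O(|\xi|^{-6})$. This proves convergence.

We shall also meet sums $\sum\gamma(m)e(\xi)$ and $\sum\gamma(m)\omega(\xi)$ in which $\gamma(m+3)=-\gamma(m)$. Take such a sum over a convex set, and pair $(m,n)$ with $(m+3,n)$ for $m\equiv0,1,2\pmod 6$. A pair contributes $O(|\xi|^{-3})$, and there are $O(T)$ unpaired points with $|\xi|\le T$. These sums are thus uniformly bounded. As the convex sets exhaust the plane, the sums converge, locally uniformly in $\tau$, to a limit independent of the exhaustion.

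Apply $(\partial_1-\partial_2)(\partial_1-\partial_3)$ to \eqref{3term}. The left-hand side becomes
\begin{equation}\label{five}
\partial_1^2\Omega_{12}-\partial_1^2\Omega_{13}-\partial_1\partial_2\Omega_{12}+\partial_2\partial_3\Omega_{23}-\partial_3\partial_1\Omega_{31}.
\end{equation}
Multiply by $(-1)^{m_2}W$, sum over the triples with $m_j^2+n_j^2\le T^2$ for all $j$, and let $T\to\infty$.

The last three terms of \eqref{five} give absolutely convergent series. After cyclic relabelling they become the sum of $\partial_1\partial_2\Omega_{12}$ with the weight
\[
-(-1)^{m_2}W(m_1,m_2,m_3)+(-1)^{m_1}W(m_3,m_1,m_2)-(-1)^{m_3}W(m_2,m_3,m_1).
\]
The form $\partial_1\partial_2\Omega_{12}$ vanishes for $\xi_2=-\xi_1$, so we may sum over all nonzero $\xi_1,\xi_2$. It is odd in $\xi_2$, so only the part of the weight that is odd in $m_2$ matters. This part is
\[
\tfrac32\chi_{-3}(m_1m_2)\bigl((-1)^{m_1}+(-1)^{m_2}+(-1)^{m_1+m_2}\bigr).
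\]
It is symmetric in the indices 1 and 2, while $\partial_1\partial_2\Omega_{12}$ is antisymmetric. These three terms therefore contribute zero.

Since $W$ is symmetric in $m_2$ and $m_3$, the first two terms of \eqref{five} give the sum of $\partial_1^2\Omega_{12}$ with the weight
\[
\bigl(1-(-1)^{m_1}\bigr)(-1)^{m_2}\,W(m_1,m_2,-m_1-m_2).
\]
This weight changes sign under $m_2\mapsto m_2+3$, and $\partial_1^2e_1$ and $\partial_1^2\omega_1$ are $O(|\xi_1|^{-4})$. By dominated convergence the limit is the iterated sum, first over $\xi_2\ne0,-\xi_1$ and then over $\xi_1$. We add and subtract the terms with $\xi_2=-\xi_1$, whose weight is $-4c(m_1)$. In the completed sum only the part of the weight that is even in $m_2$ matters. From the table defining $W$, this part equals $c(m_1)c^*(m_2)$, where
\[
c^*(m)=\begin{cases}4(-1)^m&\text{if }3\mid m,\\ (-1)^m&\text{otherwise.}\end{cases}
\]
By \eqref{diag}, the subtracted terms are accounted for by the single series in \eqref{K}. We arrive at
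\begin{equation}\label{factor}
-2\,d\K=\sum c(m)\,\partial^2e\cdot\sum c^*(m)\,\omega-\sum c^*(m)\,e\cdot\sum c(m)\,\partial^2\omega .
\end{equation}

We evaluate the factors, with $q=e^{2\pi i\tau}$. Lipschitz's formula gives $\sum c(m)\xi^{-4}=\frac{16}3\pi^4E(\tau)$, and hence
\[
\sum c(m)\,\partial^2\omega=32\pi^4\re(\tau^2E\,d\tau)=-\frac{\pi^4}3\,dP .
\]
For $m>0$ one has $\sum_ne(m\tau+n)=\frac\pi m\re\frac{1+q^m}{1-q^m}$. Comparing with the product expansion of $\lambda$, we find
\[
\sum c^*(m)\,e=\frac{4\pi^2}3y-4\pi\log2+4\pi\re\sum_{m,d\ge1}\frac{c^*(m)}mq^{md}=-\frac{2\pi}3\log|\lambda| .
\]
Differentiating this identity gives $\sum c^*(m)\,\omega=\frac{2\pi}3\,d\arg\lambda$, which vanishes along $\C$. Substitution into \eqref{factor} proves the lemma.
\end{proof}

\section{Explicit computation for linear forms in three variables}

To treat all three cases together, we put for $\mu=1$
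\[
S(\alpha)=\tanh\alpha,\qquad
\Pi=\frac4{\pi^2}\sum_{n\ge1\text{ odd}}\frac{S^n}{n^2},\qquad
F=\frac4{\pi^2}\sum_{n\ge1\text{ odd}}\frac{S^n}{n^3}.
\]
Let $I=(0,\infty)$ if $\mu=1$, and $I=(0,\pi)$ otherwise. In every case $S$ is odd, is positive on $I$, and satisfies
\begin{equation}\label{ode}
\delta^2=(S+S^{-1})^2-4\mu,\qquad\text{where }\ \delta(\alpha)=\frac{S'(\alpha)}{S'(0)S(\alpha)} .
\end{equation}
We use Euler's addition theorem for this equation in two forms. The first is
\begin{equation}\label{add}
S(\alpha+\beta)=\frac{S(\alpha)S(\beta)\bigl(\delta(\alpha)+\delta(\beta)\bigr)}{1-S(\alpha)^2S(\beta)^2}.
\end{equation}
The second says that for $s=S(\alpha)$ and $v=S(z)$, the two roots $v'$ of
\begin{equation}\label{euler}
v^2+v'^2-s^2(1+v^2v'^2)=2s\,\delta(\alpha)\,vv'
\end{equation}
are $S(z\pm\alpha)$.

Let $Y_s=s\cos\theta-s^{-1}\cos\theta'$, where $\theta$ and $\theta'$ are independent uniform angles. Its distribution is symmetric and has no atoms.

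\begin{proof}[Proof of Theorem~\ref{T3}]
Let $M=m(s_1s_2s_3+s_1x_1+s_2x_2+s_3x_3)$ for $s_j>0$. By \eqref{jensen},
\[
M=\bigl\langle\log\max\bigl(s_1|s_2s_3+x_1|,\ |s_2+s_3x_2|\bigr)\bigr\rangle .
\]
Thus $\partial M/\partial\log s_1$ is the probability that the first entry is the larger one. Comparing the squares of the two entries, we get
\begin{equation}\label{grad}
\frac{\partial M}{\partial\log s_1}=\Prob\Bigl(Y_{s_1}>\frac{s_2^2+s_3^2-s_1^2(1+s_2^2s_3^2)}{2s_1s_2s_3}\Bigr).
\end{equation}
The same holds with the indices permuted. In particular $M$ is continuously differentiable.

Fix $\mu$ and let $(s_1,s_2,s_3)=(S(\alpha),S(\beta),S(\alpha+\beta))$, with $\alpha,\beta,\alpha+\beta\in I$. By \eqref{euler}, the thresholds in the three equations \eqref{grad} are $\delta(\alpha)$, $\delta(\beta)$ and $-\delta(\alpha+\beta)$. Lemma~\ref{prob} below now gives
\[
dM=\Pi(\alpha)\,d\log s_1+\Pi(\beta)\,d\log s_2+\bigl(1-\Pi(\alpha+\beta)\bigr)\,d\log s_3 .
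\]
By the same lemma, $dF-\Pi\,d\log S$ is a constant multiple of $d\alpha$. It follows that
\[
M-\log s_3-F(\alpha)-F(\beta)+F(\alpha+\beta)
\]
is constant. As $\alpha\to0$ we have $F(\alpha)\to0$ and $M\to m(s_2x_2+s_2x_3)=\log s_2$, so the constant is zero.

By Lemma~\ref{onto} below, this proves the theorem unless $\mu=1$ and $b_2=1$. In that case $b_0b_2=b_1b_3$, and the ordering forces $b_0=b_1$ and $b_2=b_3$. The formula then follows by letting $\beta\to\infty$, and also $\alpha\to\infty$ if $b_1=1$.
\end{proof}

\begin{lemma}\label{onto}
Unless $\mu=b_2=1$, there are $\alpha,\beta$ with $\alpha,\beta,\alpha+\beta\in I$ and
\[
(b_1,b_2,b_3)=(S(\alpha),S(\beta),S(\alpha+\beta)).
\]
If $\mu\ne1$, one can take $\alpha,\beta\le\frac\pi2$.
\end{lemma}

\begin{proof}
Our normalization gives $b_2^2=b_0b_2/(b_1b_3)$, so $b_1\le b_2\le1$. The numbers
\[
d_1=\frac{b_2^2+b_3^2-b_0^2-b_1^2}{2b_0},\qquad d_2=\frac{b_1^2+b_3^2-b_0^2-b_2^2}{2b_0}
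\]
are nonnegative. Brahmagupta's identity
\[
4(b_0b_1+b_2b_3)^2-(b_2^2+b_3^2-b_0^2-b_1^2)^2=16\prod_j(p-b_j)
\]
and its permutations show that $d_j^2=(b_j+b_j^{-1})^2-4\mu$ for $j=1,2$. If $\mu>1$, this implies $b_1,b_2\le\sqrt k$.

On $(0,\frac\pi2]$ the function $S$ increases from $0$ to $\sqrt k$ if $\mu>1$, and from $0$ to $1$ if $\mu<1$. If $\mu=1$, it maps $I$ increasingly onto $(0,1)$. We can therefore choose $\alpha,\beta$ in these ranges with $S(\alpha)=b_1$ and $S(\beta)=b_2$. By \eqref{ode}, $\delta(\alpha)=d_1$ and $\delta(\beta)=d_2$.

Equal coefficients belong to the excluded case, so $b_1b_2=b_0/b_3<1$. Since $b_1b_2(d_1+d_2)=b_3(1-b_1^2b_2^2)$, formula \eqref{add} gives $S(\alpha+\beta)=b_3$. For $\mu\ne1$ we have $S(\pi)\in\{0,\infty\}$, so $\alpha+\beta<\pi$.
\end{proof}

\begin{lemma}\label{prob}
For $\alpha\in I$ one has $\Prob\bigl(Y_{S(\alpha)}>\delta(\alpha)\bigr)=\Pi(\alpha)$, and $F'-\Pi\,S'/S$ is constant on $I$.
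\end{lemma}

\begin{proof}
Write $s=S(\alpha)$. If $\mu=1$, then $\delta=s^{-1}-s$ and the event is $s|\cos\frac\theta2|>|\cos\frac{\theta'}2|$. Its probability is
\[
\frac4{\pi^2}\int_0^{\pi/2}\arcsin(s\cos\psi)\,d\psi=\Pi(\alpha),
\]
by termwise integration. The second assertion is clear in this case.

Let $\mu\ne1$. The standard properties of Jacobi's functions give $S(z+ih)=1/S(z)$ and $S(ih/2)=i$. As $S$ is real on the real axis, we may write $S(x+ih/2)=e^{i\vartheta(x)}$ with $\vartheta$ real and $\vartheta(0)=\frac\pi2$. For $n\in\N$ the function $e^{-2inz}S'(z)/S(z)$ has period $\pi$. Its only pole in the rectangle $|\re z|\le\frac\pi2$, $|\im z|\le\frac h2$ is at $z=0$, with residue 1. Integrating around this rectangle, we obtain
\begin{equation}\label{fourier}
\vartheta'(x)=-\sum_{n\in\N}\frac{e^{2inx}}{\cosh nh},\qquad
\vartheta(x)=\frac\pi2-\sum_{n\in\N}\frac{\sin2nx}{2n\cosh nh}.
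\end{equation}
Continuing the second series to $x=\alpha-ih/2$ gives
\[
\log S(\alpha)=-\sum_{l\in\N}\frac{\tanh lh}{2l}\,e^{2il\alpha}\qquad\text{in }L^2(I).
\]
Multiply this by $\Pi'(\alpha)=\frac1\pi\sum_{n\in\N}e^{2in\alpha}/\cosh^2nh$ and integrate. We see that the double series in \eqref{F} is a primitive of $-\Pi'\log S$, up to a linear function of $\alpha$. This is the second assertion.

For the first assertion put $(\theta,\theta')=(\psi+\psi',\psi-\psi')$ with $\psi,\psi'$ independent and uniform. By symmetry we need the probability that
\[
Z=s\cos(\psi+\psi')-s^{-1}\cos(\psi-\psi')+\delta(\alpha)
\]
is negative. Shifting both angles by $\pi$ does not change $Z$, so we may take $0<\psi<\pi$. As a function of $\psi'$, $Z-\delta$ is a sinusoid. By \eqref{ode}, the square of its amplitude is $\delta^2+4(\mu-\cos^2\psi)$. If $\cos^2\psi\ge\mu$, then $\mu<1$, so $\delta>0$ and $Z\ge0$. If $\cos^2\psi<\mu$, then $Z$ has two simple zeros and is negative on one of the two arcs between them.

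Equation \eqref{ode} also gives $\vartheta'^2=4S'(0)^2(\mu-\cos^2\vartheta)$. For $\mu>1$ it follows from this and \eqref{fourier} that $\vartheta$ decreases from $\pi$ to $0$ on $J=(-\frac\pi2,\frac\pi2)$. For $\mu<1$, \eqref{fourier} shows that $\vartheta'$ is a negative multiple of $\operatorname{cn}(2Kx/\pi)$, so it is negative on $J$ and zero at the endpoints. In both cases $\vartheta$ maps $J$ bijectively onto $\{0<\psi<\pi:\cos^2\psi<\mu\}$.

The equation $Z=0$ is \eqref{euler} with $v=e^{i\psi}$ and $v'=e^{i\psi'}$. For $\psi=\vartheta(x)$ its roots are therefore $\psi'=\vartheta(x\pm\alpha)$. As $\alpha\to0$ we have $sZ\to1-\cos(\psi-\psi')$, so the negative arc shrinks to a point. Its length is thus $\vartheta(x-\alpha)-\vartheta(x+\alpha)$ for small $\alpha$. Since the zeros remain simple, this holds for all $\alpha\in I$. By \eqref{fourier} and orthogonality,
\[
\Prob(Z<0)=\frac1{2\pi^2}\int_J\bigl(\vartheta(x+\alpha)-\vartheta(x-\alpha)\bigr)\vartheta'(x)\,dx
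=\frac1{2\pi}\sum_{n\in\N}\frac{\sin2n\alpha}{n\cosh^2nh}. \qedhere
\]
\end{proof}

\end{document}
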